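# Identifiability of Unknown Functions in Nonlinear Systems: The Number of Experiments and a General Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many differential equation models contain functions of unknown form, such as a growth law or a sensor characteristic. Before estimating them, one should know whether exact data determine them and how many experiments are needed. Both questions have classical answers when the unknowns are constants. We answer them when the unknowns are analytic functions.

For an analytic control system with $k$ unknown functions of one variable, $2k+1$ generic analytic inputs, applied from a common unknown initial state, distinguish any two choices of the unknowns that some input distinguishes. For a fixed true system, $k+1$ inputs suffice. Both numbers are optimal, and neither depends on the state dimension or on the number of unknown constants. No finite number of analytic inputs determines a function of two or more variables.

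For rational models, we give an algorithm that decides the generic structural identifiability of unknown functions of any number of variables. At a prescribed initial state, the corresponding question is undecidable. We illustrate the results on a bioreactor.

## 1. Introduction

A model is often known only up to some of its constitutive laws (e.g., the mass balances of a bioreactor are known, but the dependence of the growth rate on the nutrient is not). These laws must be inferred from the applied inputs and the recorded outputs (e.g., the dilution rate and the biomass). A law is *structurally identifiable* if exact data determine it.

The theory is well developed for unknown constants. For rational models, identifiability is decided by differential algebra [6, 8]. Sussmann [19] proved that one generic input distinguishes all the distinguishable states of an analytic system. Sontag [17] proved that $2r+1$ measurements, each from a random experiment, give all the available information about $r$ constants. The number of trajectories is studied in [13], and recovery from one random input in [2].

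Unknown functions are harder. Busvelle and Gauthier [3] studied one function and one experiment. For uncontrolled systems, they found that identifiability is generic with three outputs, but not with fewer. Models with several unknown functions are now common under the name of universal differential equations [15]. Loman, Browning and Baker [9, 10] recently formulated the problem of *structural functional identifiability* and solved it for several classes of models. To our knowledge, two gaps remain:

- There is no general decision procedure. The analyses in [9, 10] eliminate the hidden states and compare the resulting functional equations model by model.
- There is no general bound on the number of experiments. These analyses assume unlimited trajectories, while the results of [2, 13, 17] require finitely many unknowns. A single input does serve all analytic systems at once, but it is merely smooth and cannot be chosen analytic [18].

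This paper closes both gaps for analytic unknown functions. Section 2 defines the systems. Section 3 determines the number of experiments, and Section 4 gives the test. Section 5 applies both to the bioreactor, and Section 6 concludes and states what is not covered.

The new results are the following.

1. The optimal numbers of experiments, $k+1$ and $2k+1$, for $k$ unknown functions of one variable (Theorem 1 and Proposition 1). The case $k=0$ is a form of Sussmann's theorem. For rational models we give explicit inputs.
2. For functions of several variables, finitely many experiments never suffice, while countably many do (Proposition 2).
3. A terminating test for structural functional identifiability, with no observability assumption (Theorem 2).
4. The undecidability of the problem at a prescribed initial state (Theorem 3).

## 2. System characterization and the problem of identifiability

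### 2.1 Basic equations

We consider the models

$$
\dot x=f(x,u,w),\qquad y=h(x,u,w),\qquad
w_i=\varphi_i\big(\pi_i(x,w_1,\dots,w_{i-1})\big),\quad i=1,\dots,q, \tag{1}
$$

where:

- $x\in\mathbb R^n$ is the state and $y$ is the vector of outputs.
- $u$ is the input. It takes values in a connected open set $U\subseteq\mathbb R^m$.
- $f$ and $h$ are known analytic maps on $Z\times U$, with $Z\subseteq\mathbb R^{n+q}$ open.
- $\pi_i$ is a known analytic map with values in $\mathbb R^{d_i}$.
- $\varphi_i$ is an unknown analytic function of $d_i$ variables.

The case $d_i=0$ is an unknown constant. A state with $\dot x=1$ accounts for unknown functions of time that repeat in every experiment. A function that occurs at several different arguments is listed once for each argument.

The model is *rational* if $f,h,\pi_i$ are rational in $(x,w)$ and polynomial in $u$, with coefficients in $\mathbb Q$. In that case $U=\mathbb R^m$ and $Z=\{\Delta\ne0\}$, where $\Delta(x,w)$ is a common denominator.

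### 2.2 A simple illustrative example

Let $x_1$ be the biomass in a reactor, $x_2$ the nutrient, $u$ the dilution rate and $\varphi$ the growth law:

$$
\dot x_1=(\varphi(x_2)-u)\,x_1,\qquad \dot x_2=-\varphi(x_2)\,x_1+u\,(1-x_2),\qquad y=x_1. \tag{2}
$$

Take one experiment with $\dot x_2(0)\neq0$. For small $\delta$, set

$$
\tilde x_2(t)=x_2(t)+\delta\exp\Big(-\int_0^t u\Big).
$$

This function is invertible near $t=0$, so the rule $\tilde\varphi(\tilde x_2(t))=\varphi(x_2(t))$ defines an analytic germ $\tilde\varphi$. Substitution shows that $(x_1,\tilde x_2)$ solves (2) with the law $\tilde\varphi$. One short experiment therefore leaves a family of possible laws. We will see that two experiments remove it.

### 2.3 Instances and experiments

An *instance* $p=(x_0,\varphi_1,\dots,\varphi_q)$ consists of an initial state and of analytic germs $\varphi_i$. Each germ is based at the initial value of its argument, and the initial point $(x_0,w_0)$ must lie in $Z$. The *coordinates* of $p$ are $x_0$ and the Taylor coefficients $c_{i,\alpha}$ of the germs. The coordinates with $|\alpha|\le M$ form the $M$-jet of $p$. It ranges over an open set $P_M$ of a Euclidean space.

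An *experiment* is an analytic germ $u(t)=\sum_s u_st^s$ with $u_0\in U$. Its $M$-jet ranges over the connected set $U_M=U\times\mathbb R^{mM}$. We write $Y(p,u)$ for the resulting output germ.

**Definition 1 (Equivalent instances).** We write $p\sim\tilde p$ if $Y(p,u)=Y(\tilde p,u)$ for every experiment $u$.

**Definition 2 (Universal experiments).** A family of experiments $(u^j)$ *identifies* $p$ if the equalities $Y(\tilde p,u^j)=Y(p,u^j)$, for all $j$, imply $\tilde p\sim p$. The family is *universal* if it identifies every instance.

**Definition 3 (Almost every).** A property holds for *almost every* family if the exceptions are covered by countably many sets of the form "the $M$-jets of $u^1,\dots,u^N$ lie in $C$". Here $C\subset U_M^N$ is compact and has Lebesgue measure zero.

Such a property holds with probability one when the Taylor coefficients of the inputs are independent random variables with densities.

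### 2.4 Reminders

Section 4 uses the following known facts.

**(R1)** For two instances of a rational model and a constant input $u$, let $F_u$ be the vector field of the two systems run in parallel. Let $H_u$ be the difference of their outputs. The instances are equivalent if and only if all the functions $\mathcal L_{F_{u_1}}\cdots\mathcal L_{F_{u_r}}H_{u_0}$, $r\geq0$, vanish at the pair of initial states [5, 21]. (By approximation, analytic and piecewise constant inputs distinguish the same pairs.)

**(R2)** Let $K$ be a computable field of characteristic zero with finitely many commuting computable derivations. It is decidable whether a finite system of differential polynomial equations and inequations over $K$ has a solution in some differential extension field [1, 16].

**(R3)** Let $K$ be a countably generated differential field of meromorphic functions on a domain of $\mathbb C^\nu$. Every finitely generated differential extension of $K$ embeds, over $K$, in the meromorphic functions on a subdomain. This is Seidenberg's embedding theorem [14, Theorem 1].

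**(R4)** A Lie algebra of analytic vector fields has an analytic integral manifold through every point [12].

## 3. The number of experiments

### 3.1 The solution

Throughout this section $m\ge1$.

**Theorem 1.** *Suppose that $d_i\le1$ for all $i$, and let $k$ be the number of indices with $d_i=1$.*

1. *For every instance $p$, almost every family of $k+1$ experiments identifies $p$.*
2. *Almost every family of $2k+1$ experiments is universal.*
3. *If the model is rational, any $2k+1$ experiments whose Taylor coefficients are algebraically independent over $\mathbb Q$ are universal.*

No controllability, observability or regularity of the initial state is assumed.

For statement 3, one may take each coefficient of $t^s$ equal to $e^{-\sqrt\nu}/s!$, with a different prime $\nu$ for each coefficient. These numbers are algebraically independent by the Lindemann–Weierstrass theorem. The resulting inputs are entire functions, and they serve all the rational models with the given $m$ and $k$.

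### 3.2 Proof

We follow the dimension count of Sontag [17], applied to jets of increasing order. A pair of instances has about $2kM$ coordinates of order at most $M$. The new ingredient is that each experiment that fails to distinguish the pair imposes about $M$ independent conditions, however singular the initial state may be. This is Lemma 2, proved in Section 3.3.

Let $G_{b,l}(p,\tilde p,u)$ be the coefficient of $t^l$ in component $b$ of $Y(p,u)-Y(\tilde p,u)$. By Lemma 1, for $l\le M$ it is an analytic function on $P_M\times P_M\times U_M$. Under the hypothesis of the theorem,

$$
\dim P_M=n+q+kM. \tag{3}
$$

*Proof of Theorem 1.* We begin with statement 2. Let $N=2k+1$, and suppose that $u^1,\dots,u^N$ give the same outputs for two instances $p\not\sim\tilde p$.

For each $j$, Lemma 2 provides an output index $b_j$, a product $\mathcal D_j$ of partial derivatives in the input coefficients, and an integer $c_j$. Define on $P_M\times P_M\times U_M^N$ the analytic map

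$$
\Psi_M=\big(\mathcal D_jG_{b_j,l}(p,\tilde p,u^j)\big)_{1\le j\le N,\ 0\le l\le M}.
$$

It vanishes at the $M$-jet of our data. Its Jacobian with respect to the inputs is block diagonal, with one block for each experiment. By Lemma 2, this Jacobian has rank at least $NM-\sum_jc_j$. Since $N>2k$, equation (3) shows that the rank exceeds $2\dim P_M$ for large $M$. For such $M$, the jet of our data belongs to

$$
S=\{\Psi_M=0,\ \operatorname{rank}d\Psi_M>2\dim P_M\}. \tag{4}
$$

At any point of $S$, choose $2\dim P_M+1$ components of $\Psi_M$ with independent differentials. Near that point, their common zero set is a submanifold of dimension $\dim U_M^N-1$ that contains $S$. Hence $S$ is covered by countably many compact pieces of such submanifolds. The projection of each piece to $U_M^N$ is compact and has measure zero.

The set $S$ depends only on $M$ and on the pairs $(b_j,\mathcal D_j)$, for which there are countably many choices. This proves statement 2.

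For statement 1, keep $p$ fixed and work on $P_M\times U_M^N$. The rank now needs to exceed only $\dim P_M$. This holds for large $M$ when $N=k+1$.

For statement 3, Lemma 1 shows that $S$ is semialgebraic over $\mathbb Q$. By quantifier elimination, so is its projection. Since the projection has measure zero, it lies in the zero set of a nonzero polynomial with rational coefficients. It therefore contains no point with algebraically independent coordinates. ◀

### 3.3 Intermediate technical results

Both lemmas hold for arbitrary $d_i$.

**Lemma 1.** *The Taylor coefficients of $Y(p,u)$ of order at most $M$ are analytic functions of the $M$-jets of $p$ and $u$. For a rational model, they are rational functions over $\mathbb Q$.*

*Proof.* For $l\geq1$, the coefficient of $t^l$ in $x$ is the coefficient of $t^{l-1}$ in $f(x,u,w)$, divided by $l$.

The argument of $\varphi_i$ differs from its base point by $O(t)$. Hence the coefficient of $t^l$ in $w_i$ involves only the $c_{i,\alpha}$ with $|\alpha|\le l$ and the coefficients of order at most $l$ of $x,w_1,\dots,w_{i-1}$.

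We use induction on $l$ and, for fixed $l$, on $i$. Each coefficient of order $l$ of $x,w,y$ is then a polynomial in the $c_{i,\alpha}$ and $u_s$ with $1\le|\alpha|\le l$ and $1\le s\le l$. The coefficients of this polynomial are analytic in $(x_0,w_0,u_0)$, and rational over $\mathbb Q$ for a rational model. ◀

The next lemma adapts, to input–output maps, the indicial argument of Hurwitz for power series solutions of differential equations [4, 7].

**Lemma 2.** *Suppose that $p\not\sim\tilde p$ and $Y(p,u)=Y(\tilde p,u)$. There are an index $b$, an integer $c$, and a possibly empty product $\mathcal D$ of partial derivatives in the input coefficients, such that the functions $E_l=\mathcal DG_{b,l}$ have the following properties at $(p,\tilde p,u)$:*

1. *$E_l=0$ for every $l$.*
2. *For every $M$, the Jacobian of $(E_0,\dots,E_M)$ with respect to the $M$-jet of the input has rank at least $M-c$.*

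*Proof.* Keep $p$ and $\tilde p$ fixed. Write $u_{\sigma,s}$ for component $\sigma$ of $u_s$, and $\mathbf e_\sigma$ for the corresponding unit vector.

*Choice of $\mathcal D$.* Since $p\not\sim\tilde p$, some $G_{b,l}$ is a nonzero analytic function on the connected set $U_l$. One of its partial derivatives is therefore nonzero at $u$. Among all $b$, $l$ and all such derivatives, choose one of least order $r$:

$$
\frac{\partial^r G_{b,l}}{\partial u_{\sigma_1,s_1}\cdots\partial u_{\sigma_r,s_r}}(u)\ne0. \tag{5}
$$

We have $r\ge1$, because the outputs agree at $u$. Let $\mathcal D$ be the product of the first $r-1$ derivatives, and set $\sigma=\sigma_r$. The minimality of $r$ gives property 1.

*The linearization.* Component $b$ of the output difference is the output $H(\xi,u)$ of an analytic system $\dot\xi=F(\xi,u)$, where $\xi=(x,\tilde x)$. Apply to this system the input

$$
u+\sum_{i<r}\varepsilon_i\,t^{s_i}\,\mathbf e_{\sigma_i},
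$$

and let $\Phi(t)$ be the fundamental matrix of its variational equation. The derivative of the output in the input direction $v(t)\mathbf e_\sigma$ is

$$
H_{u_\sigma}(t)\,v(t)+\int_0^tH_\xi(t)\,\Phi(t)\,\Phi(\tau)^{-1}F_{u_\sigma}(\tau)\,v(\tau)\,d\tau .
$$

All the coefficients in this expression are analytic in $(t,\tau,\varepsilon)$ near zero. Differentiating once in each $\varepsilon_i$ at $\varepsilon=0$, we obtain an operator

$$
Lv=A(t)\,v(t)+\int_0^tB(t,\tau)\,v(\tau)\,d\tau,
$$

with analytic germs $A=\sum A_et^e$ and $B=\sum B_{ii'}t^i\tau^{i'}$. By construction, $\partial E_l/\partial u_{\sigma,s}$ at $u$ is the coefficient of $t^l$ in $L(t^s)$.

*The rank.* Termwise integration gives

$$
L(t^s)=\sum_{e\ge0}\rho_e(s)\,t^{s+e},\qquad
\rho_e(s)=A_e+\sum_{i+i'+1=e}\frac{B_{ii'}}{s+i'+1}.
$$

Each $\rho_e$ is a rational function of $s$. By (5), they are not all zero. Let $e$ be the least index with $\rho_e\not\equiv0$, and choose $s_*\ge0$ such that $\rho_e(s)\ne0$ for all $s\ge s_*$.

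For $s\ge s_*$, the derivative $\partial E_l/\partial u_{\sigma,s}$ is zero when $l<s+e$ and nonzero when $l=s+e$. The submatrix with columns $s=s_*,\dots,M-e$ and rows $l=s_*+e,\dots,M$ is therefore triangular with nonzero diagonal. Property 2 follows with $c=s_*+e$. ◀

### 3.4 Optimality

**Proposition 1.** *For every $k\ge1$, there is a polynomial model with $k$ unknown functions of one variable such that:*

1. *No family of $2k$ experiments is universal.*
2. *A family of $k$ experiments with distinct initial values identifies no instance.*

*Proof.* Take one input, an unknown constant $c$, and

$$
\dot x=1,\qquad y=c\,u^{2k}+(c\,u^k+1-c)\sum_{i=1}^k\varphi_i(x)\,u^{k-i}.
$$

The value $y(0)$ is a polynomial in $u(0)$ whose coefficient of degree $2k$ is $c$. Instances with different values of $c$ are thus not equivalent.

Given $2k$ experiments $u^j$, write

$$
\prod_{j=1}^{2k}(\zeta-u^j(t))=\zeta^{2k}+\sum_{i=1}^{2k}\gamma_i(t)\,\zeta^{2k-i}.
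$$

Consider two instances with $x_0=0$. The first has $c=1$ and $\varphi_i=\gamma_i$. The second has $c=0$ and $\varphi_i=-\gamma_{k+i}$. Their outputs differ by $\prod_j(u(t)-u^j(t))$, which vanishes in all the given experiments. This proves 1.

Now fix an instance $p$ and $k$ experiments with distinct initial values. Choose $\tilde c\ne c$ such that $\tilde c\,(u^j(0))^k+1-\tilde c\ne0$ for every $j$, and set $\tilde x_0=0$. The $k$ equations $Y(\tilde p,u^j)=Y(p,u^j)$ are linear in the $\tilde\varphi_i(t)$. At $t=0$, their matrix is an invertible diagonal matrix times an invertible Vandermonde matrix. They have an analytic solution, which proves 2. ◀

The common initial state cannot be dispensed with. For $\dot x=0$, $y=\varphi(x)$, any $N$ initial states reveal only $N$ values of $\varphi$. The restriction to one variable is also necessary.

**Proposition 2.** *Consider any model (1).*

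1. *If $d_i\ge2$, then, for every instance and every finite family of experiments, one can change $\varphi_i$ without changing the outputs of these experiments.*
2. *Almost every infinite sequence of experiments is universal.*

*Proof.* In experiment $j$, let $\xi_1(t),\xi_2(t)$ be the first two components of the argument of $\varphi_i$, measured from the base point. We claim that some nonzero analytic germ $\psi_j$ vanishes on this plane curve.

If $\xi_1\equiv0$, take the first coordinate. Otherwise, by Weierstrass division, the convergent series in $t$ form a finite module over the convergent series in $\xi_1(t)$. Then $\xi_2(t)$ satisfies a monic equation $\psi_j(\xi_1,\xi_2)=0$, and the claim follows.

Adding $\prod_j\psi_j$ to $\varphi_i$ leaves all the given trajectories unchanged. This proves 1.

For 2, suppose that a sequence $(u^j)$ does not distinguish $p\not\sim\tilde p$. Choose a coefficient $G_{b,M}(p,\tilde p,\cdot)$ that is not identically zero. At each $u^j$, some derivative $\mathcal D_jG_{b,M}$ vanishes and has a nonzero gradient. For $N>2\dim P_M$, the $N$ resulting functions define a set of the form (4) that contains our data. We conclude as in Theorem 1. ◀

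## 4. The general test

### 4.1 The solution

We now consider a rational model with arbitrary $d_i$ and $m\ge0$. As in the theory for constants [6], we work over $\mathbb C$.

An instance is *generic* if its coordinates are algebraically independent over $\mathbb Q$. This excludes only countably many hypersurfaces in the spaces of jets. On a connected neighbourhood $X$ of $x_0$, the instance defines the functions $w_i(x)$ and the arguments $a_i(x)=\pi_i(x,w(x))$.

A *competitor* is a tuple $\tilde\varphi$ of holomorphic functions, each defined on some open set. Its state space $\tilde X$ is the open set of states at which (1) is defined with these functions. The competitor *reproduces* a set $X'\subseteq X$ if, for every $x\in X'$, there is $\tilde x\in\tilde X$ with $(x,\varphi)\sim(\tilde x,\tilde\varphi)$. It need not be generic, observable, or close to $\varphi$.

**Definition 4 (Identifiable function).** The function $\varphi_i$ is *identifiable* at the instance if the following holds. Whenever a competitor reproduces a nonempty open set $X'\subseteq X$, the function $\tilde\varphi_i\circ a_i$ is defined and equal to $\varphi_i\circ a_i$ on a nonempty open subset of $X'$.

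This is the notion of [9, 10], taken locally in the state space. The trajectories from any open set of initial states must determine $\varphi_i$ on values that its argument takes there.

**Algorithm 1 (Identifiability of $\varphi_i$).**

1. For each $I\subseteq\{1,\dots,n\}$, form the system $\Sigma_{I,i}$ of Section 4.2.
2. Decide its solvability by (R2).
3. Return "identifiable" if and only if none of these systems is solvable.

**Theorem 2.** *Algorithm 1 terminates. If it returns "identifiable", then $\varphi_i$ is identifiable at every generic instance. Otherwise, $\varphi_i$ is identifiable at no generic instance.*

### 4.2 Ingredients of the solution

**The field $K$.** Let $K=\mathbb Q(x,w_{l,\alpha})$, where $w_{l,\alpha}$ is an indeterminate that stands for $(\partial^\alpha\varphi_l)\circ a_l$, and $w_l=w_{l,0}$. Define derivations on $K$, recursively in $l$, by

$$
\frac{\partial w_{l,\alpha}}{\partial x_r}=\sum_{\sigma=1}^{d_l}w_{l,\alpha+\mathbf e_\sigma}\,\frac{\partial a_{l,\sigma}}{\partial x_r},
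\qquad a_l=\pi_l(x,w).
$$

Every generic instance embeds $K$ in the meromorphic functions on $X$. Indeed, evaluation at $x_0$ shows that no nonzero polynomial is sent to zero. The embedding respects the derivations, so these commute.

**The systems $\Sigma_{I,i}$.** Adjoin to $K$ new independent variables $z_r$, $r\in I$, with their derivations. Call the resulting field $K_I$. The unknowns are $T_r$, $r\notin I$, and $W_1,\dots,W_q$. Set $T_r=z_r$ for $r\in I$, and $A_l=\pi_l(T,W)$. The system consists of:

**(a)** $h(T,u,W)=h(x,u,w)$, identically in $u$.

**(b)** For $r\notin I$, identically in $u$,

$$
f_r(T,u,W)=\sum_{s=1}^n f_s(x,u,w)\frac{\partial T_r}{\partial x_s}+\sum_{s\in I}f_s(T,u,W)\frac{\partial T_r}{\partial z_s}.
$$

**(c)** $\operatorname{rank}d(A_l,W_l)=\operatorname{rank}dA_l$ for every $l$, where $d$ is the Jacobian in $(x,z)$.

**(d)** $\Delta(T,W)\neq0$.

**(e)** $(A_i,W_i)\ne(a_i,w_i)$.

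Conditions (a) and (b) extend the state isomorphism equations of [20]. The variables $z$ allow many states of the competitor to correspond to one true state. Condition (c) says that $W_l$ is a function of $A_l$, so the unknown $\tilde\varphi_l$ never has to be composed with another unknown.

### 4.3 Proof

*Proof of Theorem 2.* Rank conditions are expressed by minors. After clearing denominators, $\Sigma_{I,i}$ is therefore a finite disjunction of systems of differential polynomial equations and inequations over $K_I$. The algorithm terminates by (R2).

Fix a generic instance. It embeds $K_I$ in the meromorphic functions on $X\times\mathbb C^I$.

*Suppose that some $\Sigma_{I,i}$ is solvable.* By (R3), it has a meromorphic solution on a subdomain. Choose a point of this subdomain where:

- the solution is holomorphic and $\Delta(T,W)\ne0$;
- the ranks in (c) are maximal;
- $A_i\ne a_i$ or, if $A_i\equiv a_i$, then $W_i\neq w_i$.

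By the constant rank theorem, near this point $W_l=\tilde\varphi_l\circ A_l$ for some holomorphic functions $\tilde\varphi_l$. These functions define a competitor. Induction on $l$ gives $\tilde w_l\circ T=W_l$.

Let $\Gamma=\{(x,T(x,z))\}$, with $(x,z)$ near the chosen point. By (b), all the fields $F_u$ are tangent to $\Gamma$. By (a), all the functions $H_u$ vanish on $\Gamma$. By (R1), the competitor reproduces the projection $X'$ of $\Gamma$, which is open.

If $A_i\not\equiv a_i$, shrink $\Gamma$ and the domain of $\tilde\varphi_i$ until this domain is disjoint from $a_i(X')$. If $A_i\equiv a_i$, shrink $\Gamma$ until $\tilde\varphi_i\circ a_i=W_i$ differs from $w_i$ everywhere on $X'$. In both cases Definition 4 fails.

*Suppose that no $\Sigma_{I,i}$ is solvable.* Let a competitor reproduce an open set $X'$, and let $R\subseteq X'\times\tilde X$ be the set of equivalent pairs. By (R1), $R$ is the zero set of a family of holomorphic functions that is closed under every $\mathcal L_{F_u}$. Thus $R$ is an analytic set, preserved by the local flows of the $F_u$.

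Decompose $R$ into its regular part, the regular part of its singular locus, and so on. Local biholomorphisms that preserve $R$ preserve these manifolds, so every $F_u$ is tangent to them. Their projections cover $X'$. By Sard's theorem, one of them projects submersively at some point.

Near that point, the manifold is a graph $\tilde x=T(x,z)$ with $z=(\tilde x_r)_{r\in I}$, for some $I$. Set $W=\tilde w\circ T$. Then (a) holds because the outputs agree, and (b) holds by tangency. Condition (c) holds because $W_l=\tilde\varphi_l\circ A_l$, and (d) holds by the definition of $\tilde X$.

Since $\Sigma_{I,i}$ has no solution, (e) must fail. Hence $A_i=a_i$ and $W_i=w_i$. This gives $\tilde\varphi_i\circ a_i=\varphi_i\circ a_i$ on an open subset of $X'$. ◀

The test and Theorem 1 combine as follows.

**Corollary 1.** *Consider a rational model as in Theorem 1 and a real generic instance $p$. Suppose that:*

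- *the Lie algebra generated by the fields $f(\cdot,u,w(\cdot))$ has rank $n$ at $x_0$;*
- *Algorithm 1 declares $\varphi_i$ identifiable;*
- *either $d_i=0$ or $a_i$ is not constant.*

*Then almost every family of $k+1$ experiments determines the germ $\varphi_i$, including its base point.*

*Proof.* By Theorem 1, it suffices to consider an instance $\tilde p\sim p$. Let $\Gamma$ be the integral manifold of the Lie algebra generated by the $F_u$ through $(x_0,\tilde x_0)$, given by (R4). By (R1) and analyticity, the $H_u$ vanish on $\Gamma$ near that point. By the rank assumption, $\Gamma$ projects submersively there.

As above, $\Gamma$ yields an analytic solution of (a)–(d), and so (e) fails. The two base points therefore coincide, and $\tilde\varphi_i\circ a_i=\varphi_i\circ a_i$ near $x_0$. If $d_i=1$, the image of $a_i$ contains an interval, so the two germs are equal. ◀

### 4.4 Prescribed initial states

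Theorem 1 holds at every initial state. The next result shows that Theorem 2 has no such extension. It uses the Euler operators of Denef and Lipshitz [4].

**Theorem 3.** *No algorithm decides, for a polynomial model with integer coefficients, whether a designated unknown function is determined by the equivalence class of each instance with $x_0=0$.*

*Proof.* Let $Q$ be an integer polynomial in $d$ variables, of degree $D\geq1$. Write

$$
Q(\xi_1\partial_1,\dots,\xi_d\partial_d)=\sum_{|\alpha|\le D}q_\alpha\,\xi^\alpha\partial^\alpha .
$$

This operator multiplies the monomial $\xi^\nu$ by $Q(\nu)$. It annihilates a nonzero analytic germ at the origin if and only if $Q$ has a zero in $\mathbb N^d$.

Take unknown functions $\varphi_\alpha(\xi)$, $|\alpha|\le D$, and the dynamics

$$
\dot\xi=u,\qquad \dot\eta_\alpha=\sum_{\sigma=1}^d\varphi_{\alpha+\mathbf e_\sigma}(\xi)\,u_\sigma\quad(|\alpha|<D).
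$$

The outputs are $\xi$, the differences $\eta_\alpha-\varphi_\alpha(\xi)$, and $\sum_\alpha q_\alpha\xi^\alpha\varphi_\alpha(\xi)$.

Let $\tilde p\sim p$, with $x_0=0$, and set $\psi_\alpha=\tilde\varphi_\alpha-\varphi_\alpha$. The first output gives $\tilde\xi(0)=0$. The second group of outputs gives

$$
\sum_\sigma(\partial_\sigma\psi_\alpha-\psi_{\alpha+\mathbf e_\sigma})(\xi(t))\,u_\sigma(t)=0.
$$

Polynomial inputs reach every nearby point with every velocity, so $\psi_\alpha=\partial^\alpha\psi_0$. The last output then says that the operator above annihilates $\psi_0$.

Conversely, take any germ $\psi_0$ annihilated by that operator. Adding $\partial^\alpha\psi_0$ to $\varphi_\alpha$ and $\partial^\alpha\psi_0(0)$ to $\eta_\alpha(0)$ gives an equivalent instance.

Thus $\varphi_0$ is determined if and only if $Q$ has no zero in $\mathbb N^d$. The latter property is undecidable [11]. ◀

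## 5. Application

We apply Algorithm 1 to the reactor (2). Write $w=\varphi(x_2)$ and $w'=\varphi'(x_2)$.

Condition (a) gives $T_1=x_1$, so $1\notin I$. Condition (b) for $r=1$ gives $W=w$.

Since $dW=w'\,dx_2\ne0$, condition (c) forces $dT_2$ to be a multiple of $dx_2$. Hence $I=\emptyset$, and $T_2$ does not depend on $x_1$. Condition (b) for $r=2$ becomes

$$
-wx_1+u(1-T_2)=\big(-wx_1+u(1-x_2)\big)\frac{\partial T_2}{\partial x_2}.
$$

The terms without $u$ give $\partial T_2/\partial x_2=1$. The terms in $u$ then give $T_2=x_2$. Condition (e) fails, so the growth law is identifiable.

The drift and the input vector field have determinant $wx_1(1-x_1-x_2)$, which is nonzero at a generic instance. By Corollary 1, almost every pair of experiments determines $\varphi$. By Section 2.2, one generic short experiment does not. The bound $k+1$ is thus attained by this classical model.

As a variant, replace the consumption term $-\varphi x_1$ by $-\theta\varphi x_1$, with $\theta$ an unknown constant. The same computation gives

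$$
1-T_2=\lambda(1-x_2),\qquad \tilde\theta=\lambda\theta,
$$

for an arbitrary constant $\lambda\ne0$. The growth law is no longer identifiable, because the scale of the hidden nutrient is free.

## 6. Conclusion

The number of experiments needed for an analytic model is governed by the number of arguments of its unknowns. One generic experiment suffices for constants. For $k$ functions of one variable, $2k+1$ experiments suffice, or $k+1$ for a fixed true system, and these numbers are optimal. For functions of several variables, no finite number suffices. For rational models, the generic identifiability of an unknown function is decidable, although identifiability at a prescribed initial state is not.

Three limitations remain. Theorem 1 uses generic analytic inputs, and we do not know whether a bounded number of step or polynomial inputs can replace them. Algorithm 1 is local in the state space: it does not use positivity constraints, the boundary of the admissible states, or the fact that two listed functions are the same function at different arguments. Finally, we prove that the algorithm terminates, but we give no bound on its complexity.
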